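# Polynomial congruences for factorials and Legendre polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N\ge3$, and let $a_1,\dots,a_r\in\{1,\dots,N-1\}$ be such that the functions $u\mapsto\{a_iu/N\}-\frac12$ on $(\mathbb Z/N\mathbb Z)^\times$ are linearly independent. We show that for every nonconstant $f\in\mathbb Z[X_1,\dots,X_r]$,
$$\#\Big\{p\le x:\ p\equiv\pm1\ (\mathrm{mod}\ N),\ \ f\big([\tfrac{a_1p}N]!,\dots,[\tfrac{a_rp}N]!\big)\equiv0\ (\mathrm{mod}\ p)\Big\}\ll x^{1-1/\varphi(N)}.$$
The condition on the $a_i$ is necessary. For these primes this is an analogue modulo $p$ of the Rohrlich–Lang conjecture on gamma values. We also obtain a power saving for a single binomial coefficient $\binom{[\alpha p]}{[\beta p]}$ over all primes. As an application we prove that the sums $\sum_{k=0}^{p-1}k^2\binom{2k}k\binom{3k}k\binom{6k}{3k}/m^k$ belonging to different imaginary quadratic fields are algebraically independent along the inert primes.

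## 1. Introduction

Throughout, $p$ is a prime, $[x]$ and $\{x\}$ are the integral and fractional parts of $x$, and $P_n(x)$ is the $n$th Legendre polynomial. Gauss proved (see [BEW]) that
$$\binom{(p-1)/2}{[p/4]}\equiv2a\pmod p\qquad\text{if }p=a^2+b^2\equiv 1\ (\mathrm{mod}\ 4),\ a\equiv1\ (\mathrm{mod}\ 4).\tag{1.1}$$
Put
$$S_j(m)=\sum_{k=0}^{p-1}k^j\binom{2k}k\binom{3k}k\binom{6k}{3k}m^{-k}.$$
In [S1], Z.H. Sun expressed $P_{[p/6]}(t)$ as a cubic character sum and deduced evaluations like (1.1) for $S_0(m)$, for eleven $j$-invariants $m$ with complex multiplication. At the primes which are inert in the corresponding quadratic field, these sums vanish modulo $p^2$.

New quantities appear at the inert primes once a weight is inserted. For instance, [S2, Conjecture 2.8], reduced modulo $p$, states that for $p>11$,
$$\Big(\frac{33}p\Big)S_2(66^3)\equiv\begin{cases}\frac{370}{27783}a^2\pmod p&\text{if }p=a^2+4b^2,\\[2pt]\frac{121}{7938}\binom{(p-1)/2}{[p/4]}^2\pmod p&\text{if }p\equiv3\pmod4.\end{cases}\tag{1.2}$$
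There are many such formulas in [S2], and the binomial coefficients in their inert cases are left unevaluated. It is natural to ask whether these binomial coefficients can be congruent to fixed algebraic numbers, or be related to one another. Some relations do exist, such as $[\frac p4]!\,[\frac{3p}4]!\equiv\pm1\pmod p$.

In this paper we decide which sets of factorials $[ap/N]!$ satisfy a polynomial congruence for $p\equiv\pm1\pmod N$. Define
$$b_a(u)=\{au/N\}-\tfrac12\qquad(1\le a<N,\ u\in(\mathbb Z/N\mathbb Z)^\times).$$
For a nonzero polynomial $f$ with algebraic integer coefficients, let $\|f\|$ be the maximum, over the conjugates of $f$, of the sum of the absolute values of the coefficients. For $x\ge2$ put
$$\ell_x(f)=\deg f+\frac{\log\|f\|}{\log x}.$$
If $b_{a_1},\dots,b_{a_r}$ are linearly independent and $f\in\mathbb Z[X_1,\dots,X_r]$ is nonconstant, we prove (Theorem 4.2) that
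$$\#\Big\{p\le x:\ p\equiv\pm1\ (\mathrm{mod}\ N),\ \ p\mid f\big([\tfrac{a_1p}N]!,\dots,[\tfrac{a_rp}N]!\big)\Big\}\ll_N\ell_x(f)\,x^{1-1/\varphi(N)}.\tag{1.3}$$
If the $b_{a_i}$ are dependent, there is a congruence valid for all large $p\equiv\pm1\pmod N$. By Koblitz and Ogus [KO], the linear relations among the $b_a$ are spanned by those coming from the reflection and multiplication formulas of the gamma function. The main case of (1.3) is $p\equiv-1\pmod N$. Our proof of this case applies to abelian varieties with complex multiplication by any CM field (Theorem 4.1).

For one binomial coefficient we need no restriction on $p$. If $0<\beta<\alpha<1$ and $N\alpha,N\beta\in\mathbb Z$, we prove (Theorem 3.2) that
$$\#\Big\{p\le x:\ p\ \Big|\ f\Big(\binom{[\alpha p]}{[\beta p]}\Big)\Big\}\ll_N\ell_x(f)\,x^{1-2/(\varphi(N)+2)}.\tag{1.4}$$
For $N=4$, (1.1) shows that this is sharp up to a factor $\log x$ when $f$ is allowed to vary.

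Statements of this kind belong to Rosen's analogue [R] of the Grothendieck period conjecture. The closest earlier results that we know are those of Luca and Zudilin [LZ], Matsusaka and Seki [MS] and Tsuruta [T], on the transcendence of single sequences such as $(a_p(E)\bmod p)_p$. The counting arguments of [LZ] and [MS] for such sequences use the fact that the residue has a small integer representative. Our treatment of $p\equiv1\pmod N$ extends that argument, but no small representative is known at the inert primes. For the complex Rohrlich–Lang conjecture see [W]. Proofs of it and of related period conjectures have recently been announced in [Go] and [OA]. We use nothing from those preprints.

Our proof starts from an isogeny of size $p^{1/n}$ between the reductions of two CM abelian varieties, where $n$ is the degree of the CM field. Its matrix on de Rham cohomology has $n-1$ nonzero entries, and powers of the factorials are essentially monomials in these entries. Theorem 2.1 bounds the number of primes for which the entries lie on a given hypersurface.

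Short endomorphisms were used to count supersingular primes by Kaneko [K] and Elkies [E]. The link between Frobenius matrices, gamma values and algebraic classes that do not lift is studied by Ogus [Og2] and by Ancona and Frăţilă [AF]. Theorem 2.1 is proved with interpolation determinants in the manner of Laurent [La].

We regard $\overline{\mathbb Q}$ as a subfield of $\mathbb C$, and for each $p$ we fix an embedding $\overline{\mathbb Q}\to\overline{\mathbb Q}_p$. Implied constants, and the meaning of "large $p$", never depend on $f$ or $x$.

## 2. A general estimate for homomorphisms modulo $p$

For an abelian variety $B$ let $B^\natural$ be its universal vector extension. We use the following facts from [MM].

- The Lie algebra of $B^\natural$ is dual to $H^1_{dR}(B)$, and the vector part of $B^\natural$ is the annihilator of the holomorphic classes.
- The construction commutes with reduction. A homomorphism of abelian varieties lifts to the extensions. The lift is linear on the vector parts, and its differential is the transpose of the map on $H^1_{dR}$.
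- Over $\mathbb C$ we have $B^\natural(\mathbb C)=H_1(B,\mathbb C)/H_1(B,\mathbb Z)$.

Let $A_1,A_2$ be abelian varieties of dimension $g$ over a number field $L$, with ample line bundles $\mathcal L_1,\mathcal L_2$. Put $G_1=A_1^\natural$ and $G_2=A_2^\natural/U$, where $U$ is an $L$-subspace of the vector part. We assume that
$$U=0\quad\text{or}\quad A_2\text{ is simple over }\mathbb C.\tag{2.1}$$
Write $A=A_1\times A_2$, $G=G_1\times G_2$, $n=\dim G_2$ and $d=\dim G$. The period lattice $H_1(A_i,\mathbb Z)$ of $G_i$ spans $\operatorname{Lie}G_i$ over $\mathbb C$.

A $\mathbb C$-linear map $V:\operatorname{Lie}G_1\to\operatorname{Lie}G_2$ is called *degenerate* if its graph lies in the $\mathbb C$-span of $H_1(B,\mathbb Z)$ for some abelian subvariety $B\ne A$. This property is unchanged when $V$ is multiplied by a nonzero rational number.

Let $\psi:A_1\to A_2$ be a homomorphism between the reductions at a prime of $L$, defined over the algebraic closure of the residue field. Let $\tilde\psi:G_1\to G_2$ be its lift and $d\psi$ the differential of the lift. We say that $\psi$ has *size at most $k$* if $k^2\mathcal L_1-\psi^*\mathcal L_2$ is nef.

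Let $\mathcal E$ be the sheaf on $A$ of functions of degree at most one on the fibres of $G\to A$. Then $G$ is open in $\overline G=\mathbb P(\mathcal E)$, and its translation action extends to $\overline G$. After replacing $\mathcal L_1,\mathcal L_2$ by a common power, a basis $z_0,z_1,\dots$ of $H^0(A,\mathcal E\otimes\mathcal L)$ embeds $\overline G$ in projective space, where $\mathcal L=\mathcal L_1\boxtimes\mathcal L_2$. All this has good reduction at large primes.

For a large integer $k$ put
$$\Sigma=0\times G_2[k],\qquad E=L(\Sigma),\qquad\kappa=\lceil k^{2g/n}\rceil.$$
The group $\Sigma$ has $k^{2g}$ elements.

**Lemma 2.1.** *Each point of $\Sigma$ has projective coordinates in $\mathcal O_E$ all of whose conjugates have absolute value at most $k^{O(1)}$.*

Proof. We first bound the logarithmic Weil height. The map $G\to A$ has sections over the members of a finite open cover of $A$. Torsion points of $A$ have bounded height, and a morphism increases heights at most linearly. Hence each torsion point $t\in A$ has a lift $s(t)\in G$ of bounded height, with $s(0)=0$, and the vectors $w(t,t')=s(t)+s(t')-s(t+t')$ have bounded height.

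Let $kt=0$ and write $j\,s(t)=s(jt)+w_j$. Then
$$w_{2j}=2w_j+w(jt,jt),\qquad w_{j+1}=w_j+w(jt,t).$$
So $w_k$ is a combination of $O(\log k)$ vectors of bounded height, with positive integer coefficients at most $k$. Therefore the torsion point $s(t)-w_k/k$ above $t$ has height $O(\log k)$.

The Galois extension $E/L$ has degree $k^{O(1)}$ and is unramified outside $k$ and the bad primes. By [Se, Proposition 5], its root discriminant is at most $k^{O(1)}$. By Minkowski's theorem, a projective point of height $h$ over a field of root discriminant $\Delta$ has integral coordinates with all conjugates at most $e^h\Delta^{1/2}$. The lemma follows. ∎

**Lemma 2.2.** *Let $\psi$ have size at most $k$, in characteristic $p>k$, and let*
$$\Gamma=\{(y_1,y_2)\in G:\ ky_2=\tilde\psi(y_1)\}.$$
*Then the restrictions to $\Gamma$ of the forms of degree $D\ge1$ span a space of dimension $O((kD)^{2g})$.*

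Proof. Let $\Gamma_0\subset A$ be defined by $ky_2=\psi(y_1)$. This subgroup is étale of degree $k^{2g}$ over $A_1$. On it, $\mathcal L$ is numerically equivalent to the pullback of $\mathcal L_1+k^{-2}\psi^*\mathcal L_2$. Applying Riemann–Roch on each component and using the bound on the size, we get
$$h^0(\Gamma_0,\mathcal L^D)=\frac{D^gk^{2g}}{g!}\big(\mathcal L_1+k^{-2}\psi^*\mathcal L_2\big)^g\le\frac{D^gk^{2g}}{g!}(2\mathcal L_1)^g.$$
Now $\Gamma\to\Gamma_0$ is a torsor under a $g$-dimensional linear subspace of the vector part of $G$. The sheaf of functions of degree at most $D$ on its fibres has a filtration with $\binom{D+g}g$ quotients, each isomorphic to $\mathcal O_{\Gamma_0}$. A form of degree $D$ restricts to a section of this sheaf tensored with $\mathcal L^D$. This gives the bound. ∎

**Lemma 2.3.** *For every positive integer $c_1$ there is a positive integer $c_2$ such that the following holds for all large $k$ and all nondegenerate $V$. Let a complex form of degree $D=c_1\kappa$ vanish to order greater than $c_2\kappa$ along $\mathcal W=\{(k\xi,V\xi):\xi\in\operatorname{Lie}G_1\}$ at every point of $\Sigma$. Then it vanishes on $G$.*

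Proof. Take $c_2=dc_3$ and $T=c_3\kappa$, and suppose that the form does not vanish on $G$. By Philippon's zero estimate [P, Théorème 2.1], there is a connected algebraic subgroup $H\ne G$ such that
$$T^r\cdot\#\big((\Sigma+H)/H\big)\cdot\deg H\ll D^{\operatorname{codim}H},\qquad r=\dim\mathcal W/(\mathcal W\cap\operatorname{Lie}H).\tag{2.2}$$
Let $H_2$ be the identity component of $H\cap G_2$. Let $e$ be its dimension and $\rho$ the rank of its period lattice. We claim that
$$\rho\le2ge/n,\quad\text{with equality only if }\operatorname{Lie}H_2\text{ is spanned by its periods.}\tag{2.3}$$
If $U=0$, this holds because $n=2g$ and a basis of periods of $G_2$ is linearly independent over $\mathbb C$. If $A_2$ is simple, then either $\rho=0$, or $H_2$ has all the periods of $G_2$ and so $H_2=G_2$. This proves (2.3).

By Bézout's theorem, $H\cap G_2$ has $O(\deg H)$ components. Hence $\#(\Sigma\cap H)\ll k^\rho\deg H$. Since $\mathcal W+\operatorname{Lie}G_2=\operatorname{Lie}G$, we also have $\operatorname{codim}H\le r+n-e$. Thus (2.2) gives
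$$c_3^{\,r}\,k^{2ge/n-\rho}\le c',$$
where $c'$ depends on $c_1$ but not on $c_3$, $k$ or $V$. Choose $c_3>c'$ and $k>c'^{\,n}$. Then $r=0$ and equality holds in (2.3).

So $\mathcal W\subset\operatorname{Lie}H$, and the image $B$ of $H$ in $A$ maps onto $A_1$. The period lattice of $H$ is $H_1(B,\mathbb Z)$. Its span contains $\operatorname{Lie}H_2$ and maps onto $\operatorname{Lie}G_1$, so it equals $\operatorname{Lie}H$. Since $H\ne G$, we have $B\ne A$. Hence $V/k$ is degenerate, a contradiction. ∎

**Lemma 2.4.** *Let $E$ be any number field and $f,\Delta_1,\dots,\Delta_s\in\mathcal O_E[v_1,\dots,v_m]$ nonzero polynomials. Suppose that $\deg\Delta_i\le\delta$ and $\log\|\Delta_i\|\le H$, and that the $\Delta_i$ have no common zero in $\mathbb C^m\setminus\{0\}$. Let $\mu$ be an integer with $1\le\mu\le\delta$.*

*Let $S$ be a finite set of primes of $E$. For each $\mathfrak P\in S$ suppose that there is a maximal ideal $\mathfrak m_{\mathfrak P}\supset(\mathfrak P,f)$, not containing all the $v_j$, such that $\Delta_i\in\mathfrak m_{\mathfrak P}^\mu$ for all $i$. Then*
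$$\frac1{[E:\mathbb Q]}\sum_{\mathfrak P\in S}\log N\mathfrak P\ll_m\Big(\frac\delta\mu\Big)^m\Big(\log\|f\|+\Big(1+\frac H\delta\Big)\deg f\Big).$$

Proof. For an effective cycle $Z$ on $\mathbb P^m_{\mathcal O_E}$ let $\deg Z$ be the degree of its generic fibre. Let $h(Z)$ be its Faltings height for the Fubini–Study metric, divided by $[E:\mathbb Q]$. By [BGS, §3.2] we have $h(Z)\ge0$. A cycle of degree $\delta_0$ in the fibre over $\mathfrak P$ has height $\delta_0\log N\mathfrak P/[E:\mathbb Q]$. If $Z$ is integral and horizontal, and $\Delta$ is a form of degree $\delta$ not vanishing on $Z$, then
$$h(Z\cdot\Delta)\le\delta h(Z)+\deg Z\cdot\log\|\Delta\|,\qquad\deg(Z\cdot\Delta)\le\delta\deg Z.\tag{2.4}$$

Using Hilbert–Samuel multiplicities, put
$$\nu(Z)=\frac1{[E:\mathbb Q]}\sum_{\mathfrak P\in S}\operatorname{mult}_{\mathfrak m_{\mathfrak P}}(Z)\log N\mathfrak P.$$
We prove by induction on the absolute dimension $e$ of $Z$ that
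$$\nu(Z)\le(\delta/\mu)^e\big(h(Z)+e\deg Z\cdot H/\delta\big).\tag{2.5}$$
We may assume that $Z$ is integral and $\nu(Z)>0$.

If $Z$ is vertical, in particular if $e=0$, its multiplicity at a point is at most its degree in the fibre. So $\nu(Z)\le h(Z)$.

If $Z$ is horizontal, then it lies neither in the hyperplane at infinity nor in the zero section, because it contains some $\mathfrak m_{\mathfrak P}$. Hence some $\Delta_i$, homogenized to degree $\delta$, does not vanish on $Z$. By [Ma, Theorems 14.7 and 14.9] we have $\nu(Z\cdot\Delta_i)\ge\mu\,\nu(Z)$. Now (2.4) and the induction hypothesis give (2.5).

Finally apply (2.5) to $Z=\mathbb P^m_{\mathcal O_E}\cdot f$. This cycle has dimension $m$ and contains every $\mathfrak m_{\mathfrak P}$. By (2.4), $h(Z)\ll_m\deg f+\log\|f\|$. ∎

**Theorem 2.1.** *Let $V_1,\dots,V_m:\operatorname{Lie}G_1\to\operatorname{Lie}G_2$ be $L$-linear maps such that $\sum v_iV_i$ is nondegenerate for every $v\in\mathbb C^m\setminus\{0\}$. Let $k$ be large and $0\ne f\in\mathcal O_L[v_1,\dots,v_m]$. Let $S$ be the set of primes $\mathfrak p$ of $L$, of residue characteristic greater than $k$, at which there is a homomorphism $\psi$ of size at most $k$ with*
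$$d\psi=\sum v_iV_i,\qquad v\ne0,\qquad f(v)=0.$$
*Then*
$$\sum_{\mathfrak p\in S}\log N\mathfrak p\ll\kappa^m(\deg f\cdot\log k+\log\|f\|).$$

Proof. Put $D=c_1\kappa$. Choose $d+1$ coordinates that are algebraically independent on the cone over $G$. Their $R=\binom{D+d}d$ monomials of degree $D$ are linearly independent on $G$. Since
$$R\ge D^{2g+n}/d!\ge c_1^n(kD)^{2g}/d!,$$
we can fix $c_1$ so that the dimension in Lemma 2.2 is at most $R/2$. Take $c_2$ from Lemma 2.3.

Let $\xi_1,\dots,\xi_{2g}$ be a basis of $\operatorname{Lie}G_1$. Regard $v_1,\dots,v_m$ as variables, and consider the invariant vector fields
$$\partial_i=\Big(k\xi_i,\ \sum_lv_lV_l\xi_i\Big).$$
They extend to $\overline G$, so $\partial_i(z_l/z_j)$ is a polynomial in $v$ and the ratios $z_\bullet/z_j$. After multiplying the $\xi_i$ by a fixed integer, we may choose these polynomials with coefficients in $\mathcal O_L$, of bounded degree, of degree at most one in $v$, and with $\|\cdot\|\ll k$.

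Let $M$ be one of our monomials and $\tau$ a multi-index with $|\tau|\le c_2\kappa$. For a suitable $D'\ll\kappa$ we can then represent
$$z_j^{D'}\,\partial^\tau(M/z_j^D)\tag{2.6}$$
by a form in $z$ of degree $D'$ which is divisible by $z_j$. It has degree at most $c_2\kappa$ in $v$. Each differentiation multiplies $\|\cdot\|$ by $O(k\kappa)$, so this form satisfies $\log\|\cdot\|\ll\kappa\log k$.

Evaluate (2.6) at the coordinates given by Lemma 2.1 for each $y\in\Sigma$. We obtain a matrix over $\mathcal O_E[v]$, with rows indexed by $(y,j,\tau)$ and columns indexed by $M$. Let $\Delta_1,\Delta_2,\dots$ be its nonzero $R\times R$ minors. Since $\log R\ll\log k$,
$$\deg\Delta_i\le c_2\kappa R,\qquad\log\|\Delta_i\|\ll\kappa R\log k.\tag{2.7}$$
By Lemma 2.3 the matrix has rank $R$ at every $v\in\mathbb C^m\setminus\{0\}$. So the $\Delta_i$ have no common zero there.

Let $\mathfrak p\in S$, with corresponding $\psi$ and $v$, and let $\mathfrak P$ be any prime of $E$ above $\mathfrak p$. Embed the residue field of $\mathfrak P$ in the algebraic closure of that of $\mathfrak p$. Evaluation at $v$ then defines a maximal ideal $\mathfrak m_{\mathfrak P}\supset(\mathfrak P,f)$ of $\mathcal O_E[v]$.

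Modulo $\mathfrak m_{\mathfrak P}$, each row is either zero or a unit times a derivative $\partial^\tau$ at the reduction of a point of $\Sigma$. The smooth group $\Gamma$ of Lemma 2.2 contains these points, and the $\partial_i$ lie in its Lie algebra. Hence every row kills every form that vanishes on $\Gamma$. By Lemma 2.2, the rank modulo $\mathfrak m_{\mathfrak P}$ is at most $R/2$.

Thus, after invertible column operations over the local ring, at least $\mu=\lceil R/2\rceil$ columns have all their entries in the maximal ideal. So $\Delta_i\in\mathfrak m_{\mathfrak P}^\mu$ for all $i$. Now apply Lemma 2.4 and (2.7) to all primes of $E$ above any finite subset of $S$. Since $\sum_{\mathfrak P\mid\mathfrak p}\log N\mathfrak P=[E:L]\log N\mathfrak p$, the theorem follows. ∎

## 3. Congruences for $\binom{[\alpha p]}{[\beta p]}$ and $P_{[p/6]}(t)\pmod p$

Let $W$ be the ring of Witt vectors of $\overline{\mathbb F}_p$ and $\sigma$ its Frobenius. For an abelian variety over $\overline{\mathbb Q}$ and large $p$, the module $H^1_{dR}\otimes W$ is the Dieudonné module of the reduction. It carries a $\sigma$-linear operator $\mathrm{Fr}$ and the operator $\mathrm{Ver}=p\,\mathrm{Fr}^{-1}$.

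We recall from [Od] that, modulo $p$, the kernel of $\mathrm{Fr}$ is the space of holomorphic classes. On a curve, $\mathrm{Ver}$ reduces to the Cartier operator on differentials of the second kind, and the cup product satisfies
$$\langle\mathrm{Fr}\,\xi,\eta\rangle\equiv\langle\xi,\mathrm{Ver}\,\eta\rangle^p\pmod p.\tag{3.1}$$

**Theorem 3.1.** *Let $J$ be an abelian variety over $\mathbb Q$ whose simple factors over $\overline{\mathbb Q}$ have dimension at most $g$. Let $\xi,\xi'\in H^1_{dR}(J/\mathbb Q)$ with $\xi$ not holomorphic, and let $f\in\mathbb Z[X]$ be nonconstant. Then the number of $p\le x$ such that*
$$\mathrm{Fr}\,\xi\equiv y\,\xi'\pmod p\quad\text{for some root }y\in\mathbb F_p\text{ of }f$$
*is $O(\ell_x(f)\,x^{g/(g+1)})$.*

Proof. Choose an absolutely simple abelian subvariety $i_2:A_2\to J$, defined over a Galois number field $L$, such that $i_2^*\xi$ is not holomorphic. Choose an ample $\mathcal L_2$ on $A_2$. It suffices to count the primes with a given Frobenius element $\sigma\in\operatorname{Gal}(L/\mathbb Q)$.

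Let $A_1,i_1,\mathcal L_1$ be the conjugates of $A_2,i_2,\mathcal L_2$ under $\sigma^{-1}$. The relative Frobenius is a homomorphism $\psi:A_1\to A_2$ of the reductions with $\psi^*\mathcal L_2=p\mathcal L_1$. So it has size at most $k=\lceil\sqrt x\,\rceil$. The map $\psi^*$ kills exactly the holomorphic classes. For the primes being counted, $\psi^*i_2^*\xi=y\,i_1^*\xi'$.

Let $U$ be the annihilator of $H^0(A_2,\Omega^1)+L\,i_2^*\xi$, so that $n=\dim A_2+1$. Let $V_1$ be the transpose of the map which kills $H^0(A_2,\Omega^1)$ and sends $i_2^*\xi$ to $i_1^*\xi'$. Then $d\psi=yV_1\ne0$ for the large primes being counted. In particular we may assume $V_1\ne0$.

Suppose that $vV_1$ is degenerate, with corresponding subvariety $B$. Its graph projects onto $\operatorname{Lie}A_1\times0$ in $\operatorname{Lie}A$, so $B\supset A_1\times0$. Since $A_2$ is simple, $B=A_1\times0$, and so $v=0$.

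Thus Theorem 2.1 applies with $m=1$ and $k\le\kappa\ll x^{g/(g+1)}$. There are at most $k$ primes $p\le k$, and each of the others contributes at least $\frac12\log x$ to the sum in that theorem. ∎

On the Fermat curve $X^N+Y^N=1$ consider the differentials of the second kind
$$\omega_{a,b}=X^aY^{b-N}\,\frac{dX}X\qquad(1\le a,b<N,\ a+b\ne N).$$
They form a basis of $H^1_{dR}$ and belong to distinct characters of $\mu_N\times\mu_N$. The class $\omega_{a,b}$ is holomorphic exactly when $a+b<N$ (see [Gr]). It follows that $\omega_{a,b}$ pairs nontrivially only with $\omega_{N-a,N-b}$, and that the simple factors of the Jacobian have dimension at most $\varphi(N)/2$.

**Lemma 3.1.** *Let $a+b<N$, let $p$ be large, and let $a',b'$ be the least positive residues of $ap,bp$ modulo $N$. Then*
$$\mathrm{Ver}\,\omega_{a',b'}\equiv\binom{[ap/N]+[bp/N]}{[ap/N]}\omega_{a,b}\pmod p.$$

Proof. We have
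$$\omega_{a',b'}=Y^{p(b-N)}X^{a'}(1-X^N)^{p-1-[bp/N]}\,\frac{dX}X.$$
For $0\le j<p$, the exponent $a'+Nj$ is divisible by $p$ only when $j=[ap/N]$, and then it equals $ap$. The coefficient of this term is $(-1)^j\binom{p-1-[bp/N]}j\equiv\binom{[bp/N]+j}j$. Applying the Cartier operator gives the result. ∎

**Theorem 3.2.** *Let $0<\beta<\alpha<1$ with $N\alpha,N\beta\in\mathbb Z$. Then (1.4) holds for every nonconstant $f\in\mathbb Z[X]$.*

Proof. Put $a=N\beta$ and $b=N(\alpha-\beta)$, and fix the class of $p$ modulo $N$. Let $y_p$ be the binomial coefficient in Lemma 3.1. By (3.1),
$$\mathrm{Fr}\,\omega_{N-a,N-b}\equiv c\,y_p\,\omega_{N-a',N-b'}\pmod p$$
for a fixed $c\in\mathbb Q^\times$.

If $a'+b'<N$, then $\binom{[\alpha p]}{[\beta p]}=y_p$. Otherwise
$$\binom{[\alpha p]}{[\beta p]}=\frac{[\alpha p]}{[bp/N]+1}\,y_p\equiv\frac{N-a'-b'}{N-b'}\,y_p\pmod p.$$
Now apply Theorem 3.1 with $\xi=\omega_{N-a,N-b}$, with $\xi'$ a suitable rational multiple of $\omega_{N-a',N-b'}$, and with $g=\varphi(N)/2$. ∎

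**Corollary 3.1.** *Let $1\le Y\le x$. The number of $p\le x$ for which $\binom{(p-1)/2}{[p/4]}$ is congruent modulo $p$ to an integer of absolute value at most $Y$ is $O(Y\sqrt x)$.*

Proof. Take $N=4$ and $f=\prod_{|j|\le Y}(X-j)$ in Theorem 3.2. ∎

**Remark 3.1** By (1.1), the count for $Y=2\sqrt x$ is $\gg x/\log x$. For almost all $p\equiv3\pmod4$, the corollary shows that the least absolute residue exceeds $\sqrt p/(\log p)^2$.

**Lemma 3.2.** *Let $p>3$ and $t\in\overline{\mathbb F}_p$ with $t^2\ne1$. Put*
$$Q_p(t)=6(t^2-1)P'_{[p/6]}(t)+tP_{[p/6]}(t).$$
*On the curve $E_t:Y^2=X^3-3X+2t$ let $\omega=dX/Y$ and $\eta=X\,dX/Y$. Then*
$$\mathrm{Fr}\,\eta=\Big(\frac3p\Big)\big(P_{[p/6]}(t)\,\eta-Q_p(t)\,\omega\big).$$

Proof. Let $c_j$ and $d_j$ in $\mathbb F_p[t]$ be the coefficients of $X^j$ in the $\frac{p-1}2$th and $\frac{p-3}2$th powers of $X^3-3X+2t$. Then $\mathrm{Ver}\,\omega=c_{p-1}^{1/p}\omega$ and $\mathrm{Ver}\,\eta=c_{p-2}^{1/p}\omega$. Since $\langle\omega,\eta\rangle\in\mathbb F_p^\times$, (3.1) gives
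$$\mathrm{Fr}\,\eta=c_{p-1}\eta-c_{p-2}\omega.$$
By [S1, Theorem 2.3], $c_{p-1}=(\frac3p)P_{[p/6]}(t)$ in $\mathbb F_p[t]$. Multiplication by the cubic and differentiation in $X$ give
$$c_j=d_{j-3}-3d_{j-1}+2td_j,\qquad2(j+1)c_{j+1}=3(d_j-d_{j-2}).$$
Using the first relation for $j=p-1,p-2$ and the second for $j=p-1,p-2,p-3$, we find
$$c_{p-1}=6(td_{p-1}-d_{p-2}),\qquad c_{p-2}=6(d_{p-1}-td_{p-2}).$$
Hence $c_{p-2}=tc_{p-1}+6(1-t^2)d_{p-1}$. Since $dc_{p-1}/dt=-d_{p-1}$, we get $c_{p-2}=(\frac3p)Q_p(t)$. ∎

**Corollary 3.2.** *Let $t,a,b\in\mathbb Q$ with $t\ne\pm1$. There are only $O(\sqrt x)$ primes $p\le x$ with $P_{[p/6]}(t)\equiv a$ and $P'_{[p/6]}(t)\equiv b\pmod p$.*

Proof. By Lemma 3.2 we may apply Theorem 3.1 to $E_t$, with $\xi=\eta$, $\xi'=a\eta-(6(t^2-1)b+ta)\omega$ and $f=X^2-1$. ∎

## 4. Congruences for $[ap/N]!\pmod p$

Let $K$ be a CM field which is Galois over $\mathbb Q$, with degree $n$ and group $\mathcal G$. Let $c\in\mathcal G$ be complex conjugation, a central element. Let $\mathcal P$ be the set of primes whose Frobenius in $\mathcal G$ is $c$. For $K=\mathbb Q(\zeta_N)$ these are the primes $p\equiv-1\pmod N$, with finitely many exceptions.

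For $0\ne z\in W[1/p]$ let $z^\flat\in\overline{\mathbb F}_p^\times$ be the reduction of $z/p^{\operatorname{ord}z}$. For two sequences $y_p,y'_p\in\overline{\mathbb F}_p^\times$ we write $y\sim y'$ if there is a finite set of nonzero algebraic numbers such that, for all large $p$ under consideration, $y_p/y'_p$ is the reduction of one of them. This relation is compatible with products, and $y^M\sim1$ implies $y\sim1$ for any fixed $M\ge1$.

Let $B$ be an abelian variety over $\overline{\mathbb Q}$, let $\mathcal R\subset\operatorname{End}(B)\otimes\mathbb Q$ be a commutative semisimple algebra, and let $\lambda:\mathcal R\to K$ be a homomorphism whose eigenspace in $H^1_{dR}(B)$ is a line. We call a generator $e$ of this line a *CM class*, and we choose a generator $e^*$ of the $c\lambda$-eigenline.

The *type* of $e$ is the function $\theta_e$ on $\mathcal G$ with $\theta_e(s)=\frac12$ if the $s\lambda$-eigenline is holomorphic, and $\theta_e(s)=-\frac12$ otherwise. It is *odd*, that is, $\theta_e(cs)=-\theta_e(s)$.

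The operator $\mathrm{Fr}$ commutes with $\mathcal R$. So for large $p\in\mathcal P$ we have
$$\mathrm{Fr}\,e=\pi(e)\,e^*,\qquad\operatorname{ord}\pi(e)=\theta_e(1)+\tfrac12.$$
We put $\gamma(e)=\pi(e)^\flat$.

**Lemma 4.1.** *Let $e_i$ be CM classes and $m_i$ integers with $\sum m_i\theta_{e_i}=0$. Then $\prod\gamma(e_i)^{m_i}\sim1$ on $\mathcal P$.*

Proof. Suppose first that all $m_i=1$. The number of classes is then even, say $2w$. Consider $e=\bigotimes e_i$ in $H^{2w}$ of the product of the abelian varieties. In Betti cohomology the line $\mathbb Ce$ is defined over $K$, and all its conjugates have type $(w,w)$. So $e$ is a linear combination of Hodge classes.

By Deligne [D], a Hodge class on an abelian variety over $\overline{\mathbb Q}$, multiplied by $(2\pi i)^w$, is a de Rham class $s$ defined over $\overline{\mathbb Q}$. By Ogus [Og1] and Blasius [Bl], $\mathrm{Fr}\,s=p^ws$ for large $p$. Hence $e=\sum\lambda_js_j$ with such classes $s_j$ and fixed algebraic numbers $\lambda_j$. Applying $\mathrm{Fr}$ gives
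$$\prod\pi(e_i)\cdot\bigotimes e_i^*=p^w\sum\sigma(\lambda_j)s_j.$$
The $\sigma(\lambda_j)$ range over a finite set, so $\prod\gamma(e_i)\sim1$.

In particular $\gamma(e_i)\gamma(e_i^*)\sim1$. The general case follows by repeating classes, and replacing $e_i$ by $e_i^*$ when $m_i<0$. ∎

Choose a CM type $\Phi\subset\mathcal G$ containing $1$, and let $\Phi'$ be obtained from $\Phi$ by replacing $1$ by $c$. Let $A_1,A_2$ be abelian varieties with an action of $\mathcal O_K$, of types $\Phi,\Phi'$. Choose ample $\mathcal L_1,\mathcal L_2$ whose Rosati involutions induce $c$ on $K$. For $u\in\mathcal G$ let $e_u\in H^1_{dR}(A_1)$ and $e'_u\in H^1_{dR}(A_2)$ generate the $u$-eigenlines. We take all these data over a Galois number field $L\supset K$.

**Lemma 4.2.** *For large $p\in\mathcal P$ there is an $\mathcal O_K$-linear isogeny $\psi:A_1\to A_2$ over $\overline{\mathbb F}_p$, of size $O(p^{1/n})$, such that the elements $v_u\in W$ defined by $\psi^*e'_u=v_ue_u$ satisfy:*

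(i) *$p\mid v_c$, and $v_u$ is a unit for $u\ne c$;*

(ii) *$\prod_uv_u^\flat\sim1$;*

(iii) *$\gamma(e_u)/\gamma(e'_u)\sim v_{cu}^\flat/v_u^\flat$.*

Proof. Since $\operatorname{ord}\pi(e_u)\pi(e_{cu})=1$, all slopes of $A_1$ are $\frac12$, and the same holds for $A_2$. By [Oo, Theorem 4.2], both reductions are isogenous to a power of a supersingular elliptic curve. By Tate's theorem (see [WM]), $\operatorname{Hom}(A_1,A_2)\otimes\mathbb Z_l$ is therefore the full module of homomorphisms of the Tate modules if $l\ne p$, and of the Dieudonné modules if $l=p$.

Let $\mathcal M=\operatorname{Hom}_{\mathcal O_K}(A_1,A_2)$ over $\overline{\mathbb F}_p$. For $l\ne p$ the Tate modules are free of rank one over $\mathcal O_K\otimes\mathbb Z_l$. So $\mathcal M$ is a projective $\mathcal O_K$-module of rank one, and a generator of $\mathcal M\otimes\mathbb Z_l$ is an isomorphism of Tate modules.

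The module $\mathcal M\otimes\mathbb Z_p$ consists of the $(v_u)\in W^n$ with
$$\pi(e'_u)\,v_{cu}=\pi(e_u)\,\sigma(v_u)\qquad(u\in\mathcal G).\tag{4.1}$$
These equations separate according to the pairs $\{u,cu\}$, which correspond to the primes of $K$ above $p$. They give $\operatorname{ord}v_c=\operatorname{ord}v_1+1$, and $\operatorname{ord}v_{cu}=\operatorname{ord}v_u$ for $u\ne1,c$. For a generator, no pair $(v_u,v_{cu})$ is divisible by $p$. So a generator satisfies (i), with $\operatorname{ord}v_c=1$.

Since the class group of $K$ is finite, we can choose $\psi\in\mathcal M$ with bounded index $I=[\mathcal M:\mathcal O_K\psi]$. For $p>I$ it satisfies (i), and $\deg\psi=pI$. The action on the top cohomology shows that $\prod v_u$ is a fixed algebraic multiple of $\deg\psi$. This proves (ii).

Relative to $\mathcal L_1$, the class $\psi^*\mathcal L_2$ is given by a positive symmetric element $\nu\in\operatorname{End}(A_1)\otimes\mathbb Q$ commuting with $K$. So $\nu$ is a totally positive element of the real subfield of $K$, and $N_{K/\mathbb Q}\nu\asymp(\deg\psi)^2\asymp p^2$. Multiplying $\psi$ by a real unit $\epsilon$ replaces $\nu$ by $\epsilon^2\nu$. By Dirichlet's unit theorem we may therefore assume that all conjugates of $\nu$ are $O(p^{2/n})$. Then $\psi$ has size $O(p^{1/n})$.

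For (iii) we may fix the restriction of $\sigma$ to $L$. The conjugate $A_i^\sigma$, with the action of $K$ twisted by $c$, has the same CM type as $A_i$. So we can fix $\mathcal O_K$-linear isogenies $\rho_1:A_1\to A_1^\sigma$ and $\rho_2:A_2^\sigma\to A_2$ over $\overline{\mathbb Q}$. The Frobenius twist $\psi^{(p)}$ maps the reduction of $A_1^\sigma$ to that of $A_2^\sigma$, and
$$\rho_2\,\psi^{(p)}\rho_1=\zeta\psi\qquad\text{with }\zeta\in I^{-1}\mathcal O_K.$$
Pull back $\mathcal L_2$ by both sides. The element $\nu$ is the same for $\psi$ and $\psi^{(p)}$, so $\zeta\bar\zeta$ depends only on $\rho_1$ and $\rho_2$. Hence $\zeta$ lies in a finite set.

On the $u$-eigenlines we get $u(\zeta)v_u=r_u\sigma(v_u)$ with fixed nonzero algebraic numbers $r_u$. Thus $\sigma(v_u)^\flat\sim v_u^\flat$, and (4.1) gives (iii). ∎

For an integer-valued odd function $\theta$ on $\mathcal G$ put
$$v[\theta]=\prod_{u\in\mathcal G}(v_u^\flat)^{-\theta(u^{-1})}.$$
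The function $\theta_{e_u}-\theta_{e'_u}$ equals $1$ at $u^{-1}$, equals $-1$ at $cu^{-1}$, and vanishes elsewhere. So for any CM class $e$,
$$2\theta_e=\sum_{u\in\Phi}2\theta_e(u^{-1})\,(\theta_{e_u}-\theta_{e'_u}).$$
By Lemmas 4.1 and 4.2(iii),
$$\gamma(e)^2\sim v[2\theta_e]\qquad\text{on }\mathcal P.\tag{4.2}$$

We also define the $v_u$ on the set $\mathcal P'$ of primes which split completely in $K$. Let $\mathfrak p$ be the prime of $K$ given by our embedding. By Minkowski's theorem there is a nonzero $\varpi\in\mathfrak p$ with all conjugates $O(p^{1/n})$. Then $N_{K/\mathbb Q}\varpi=pI$ with $I$ bounded. Put $v_u=u(\varpi)$. For large $p$, $v_u$ is a unit when $u\ne1$, and again $\prod v_u^\flat\sim1$.

**Lemma 4.3.** *Let $\mathcal Q$ be $\mathcal P$ or $\mathcal P'$. Let $\theta_1,\dots,\theta_r$ be linearly independent integer-valued odd functions. Let $y_1,\dots,y_r$ be sequences with $y_i^M\sim v[\theta_i]$ on $\mathcal Q$, for some fixed $M\ge1$. Then for nonconstant $f\in\mathbb Z[X_1,\dots,X_r]$,*
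$$\#\{p\in\mathcal Q:\ p\le x,\ f(y_1,\dots,y_r)=0\}\ll\ell_x(f)\,x^{1-1/n}.$$

Proof. Put $u_0=c$ for $\mathcal P$ and $u_0=1$ for $\mathcal P'$. Use $\prod v_u^\flat\sim1$ to eliminate $v_{u_0}^\flat$. Then $y_i^M=C_iM_i$, where $C_i$ is the reduction of one of finitely many nonzero algebraic numbers, and $M_i$ is a Laurent monomial in the reductions of the $n-1$ units $v_u$, $u\ne u_0$. A nonzero odd function is not constant. So the exponent vectors of the $M_i$ are linearly independent, and the $M_i$ are algebraically independent monomials.

The product of the $f(\epsilon_1X_1,\dots,\epsilon_rX_r)$, over all $M$th roots of unity $\epsilon_i$, is a nonzero polynomial in the $X_i^M$. Substitute $C_iM_i$ for $X_i^M$ and clear denominators. We obtain $O(1)$ nonzero polynomials $\tilde f$ in $n-1$ variables, with integral coefficients in a fixed number field and with $\ell_x(\tilde f)\ll\ell_x(f)$. For each large prime being counted, one of them vanishes at the reduction of $(v_u)_{u\ne u_0}$. Fix $\tilde f$, and enlarge $L$ to contain its coefficients.

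Suppose that $\mathcal Q=\mathcal P$. We use Theorem 2.1 with $U=0$, $m=n-1$ and $\kappa=k\asymp x^{1/n}$. For $u\ne c$ let $V_u$ be the transpose of the map which sends $e'_u$ to $e_u$ and kills the other $e'_w$. By Lemma 4.2(i), $d\psi=\sum_{u\ne c}v_uV_u\ne0$.

To check the hypothesis of that theorem, suppose that a complex combination $V$ of the $V_u$ is degenerate. Then a nonzero rational linear form vanishes on its graph. So the transpose of $V$ sends some nonzero $\xi\in H^1(A_2,\mathbb Q)$ into $H^1(A_1,\mathbb Q)$. This transpose is $K$-linear and $H^1(A_2,\mathbb Q)=K\xi$. Hence it comes from a map of one-dimensional $K$-vector spaces, and is zero or invertible. It kills $e'_c$, so it is zero.

Thus Theorem 2.1 applies. It shows that the number of primes $k<p\le x$ being counted is $O(\ell_x(f)k^{n-1})$, and there are at most $k$ others.

Suppose that $\mathcal Q=\mathcal P'$. We may assume $p>\sqrt x$. Since $\varpi\in\mathfrak p$, the algebraic integer
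$$\Theta(\varpi)=\tilde f\big((u(\varpi)-\varpi)_{u\ne1}\big)$$
is divisible by a prime above $p$. The forms $u-1$, $u\ne1$, are linearly independent. So $\Theta$ is a nonzero polynomial on $\mathcal O_K/\mathbb Z\cong\mathbb Z^{n-1}$.

Put $k=x^{1/n}$. The class of $\varpi$ lies in a box with $O(k^{n-1})$ points. Where $\Theta\ne0$, its norm has $O(\ell_x(f))$ prime factors greater than $\sqrt x$. The polynomial $\Theta$ vanishes at $O(k^{n-2}\deg f)$ points of the box. Each of these classes contains $O(k)$ possible $\varpi$, and $\varpi$ determines $p$. The total is again $O(\ell_x(f)k^{n-1})$. ∎

**Theorem 4.1.** *Let $e_1,\dots,e_r$ be CM classes with linearly independent types, and let $f\in\mathbb Z[X_1,\dots,X_r]$ be nonconstant. Then*
$$\#\{p\in\mathcal P:\ p\le x,\ f(\gamma(e_1),\dots,\gamma(e_r))=0\}\ll\ell_x(f)\,x^{1-1/n}.$$

Proof. This follows from (4.2) and Lemma 4.3. ∎

**Theorem 4.2.** *Let $N\ge3$ and $a_1,\dots,a_r\in\{1,\dots,N-1\}$.*

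(i) *If $b_{a_1},\dots,b_{a_r}$ are linearly independent, then (1.3) holds for every nonconstant $f\in\mathbb Z[X_1,\dots,X_r]$.*

(ii) *If $\sum m_ib_{a_i}=0$ with $m_i\in\mathbb Z$, then $\prod([a_ip/N]!)^{m_i}$ is a root modulo $p$ of a fixed nonzero integer polynomial for all large $p\equiv\pm1\pmod N$.*

Proof. Take $K=\mathbb Q(\zeta_N)$ and $\mathcal G=(\mathbb Z/N\mathbb Z)^\times$. Let $p\equiv\varepsilon\pmod N$ with $\varepsilon=\pm1$, and put $F_a=[ap/N]!\bmod p$. For $a+b<N$, the class $\omega_{a,b}$ is a CM class of type
$$\theta_{a,b}=b_{a+b}-b_a-b_b.$$
We claim that
$$\Big(\frac{F_{a+b}}{F_aF_b}\Big)^{2\varepsilon}\sim v[2\theta_{a,b}].\tag{4.3}$$

Let $\varepsilon=-1$. Then $[(a+b)p/N]=[ap/N]+[bp/N]+1\equiv(a+b-N)/N\pmod p$. So Lemma 3.1 gives $\gamma(\omega_{a,b})^{-1}\sim F_{a+b}/(F_aF_b)$, and (4.3) follows from (4.2).

Let $\varepsilon=1$ and $q=(p-1)/N$. Let $\chi$ be the character of order $N$ with $\chi(z)\equiv z^{-q}\pmod{\mathfrak p}$, and put $J_{a,b}=\sum_{z\ne0,1}\chi^a(z)\chi^b(1-z)$. For $1\le a,b<N$ with $a+b\ne N$, we have $J_{a,b}\overline{J_{a,b}}=p$. Expanding $(1-z)^{p-1-bq}$ gives
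$$J_{a,b}\equiv-(-1)^{aq}\binom{p-1-bq}{aq}\pmod{\mathfrak p}.$$
This is zero if $a+b>N$, and is $-F_{a+b}/(F_aF_b)$ if $a+b<N$. Applying this to the conjugates of $J_{a,b}$, we find for $a+b<N$ that
$$(J_{a,b})=\prod_uu(\mathfrak p)^{\frac12-\theta_{a,b}(u^{-1})}.$$
Hence $J_{a,b}^{-1}\prod_uv_u^{\frac12-\theta_{a,b}(u^{-1})}$ is an integer of $K$ whose conjugates all have absolute value $\sqrt I$. It therefore lies in a finite set. Squaring and using $\prod v_u^\flat\sim1$ gives (4.3).

Now put $h_a=F_a^{2N\varepsilon}/v[2Nb_a]$. By (4.3), $h_{a+1}\sim h_ah_1$ for $a\le N-2$, so $h_a\sim h_1^a$. By Wilson's theorem $F_1F_{N-1}=\pm1$, and $b_1+b_{N-1}=0$. Hence $h_1^N\sim h_1h_{N-1}=1$, and so $h_1\sim1$. Therefore
$$F_a^{2N}\sim v[2N\varepsilon b_a]\qquad(1\le a<N).$$
Part (i) now follows from Lemma 4.3. In the situation of (ii) we get $\prod F_{a_i}^{m_i}\sim1$, which is the assertion. ∎

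**Corollary 4.1.** *Let $N\ge3$ be a prime power. Then (1.3) holds for the $\varphi(N)/2$ factorials $[ap/N]!$ with $1\le a<N/2$ and $(a,N)=1$.*

Proof. For every odd character $\chi$ modulo $N$ we have $\sum_u\chi(u)b_1(u)=B_{1,\chi}\ne0$. So the translates $b_a(u)=b_1(au)$, $(a,N)=1$, span the odd functions. Since $b_{N-a}=-b_a$, those with $a<N/2$ form a basis. ∎

**Corollary 4.2.** *Let $0\ne f\in\mathbb Z[X,Y]$. There are only $O_f(x^{3/4})$ primes $p\le x$ with $p\equiv\pm1\pmod{12}$ and $f([p/3]!,[p/4]!)\equiv0\pmod p$.*

Proof. For $N=12$, the functions $b_4$ and $b_3$ are nonzero multiples of the distinct characters $(\frac{-3}{\cdot})$ and $(\frac{-4}{\cdot})$. ∎

## 5. Congruences for $\sum_{k=0}^{p-1}k^2\binom{2k}k\binom{3k}k\binom{6k}{3k}/m^k$

**Lemma 5.1.** *Let $p>3$ and $m\in\mathbb Z$ with $m\not\equiv0,1728\pmod p$. Let $t^2=1-1728/m$ in $\overline{\mathbb F}_p$. If $P_{[p/6]}(t)=0$, then in $\overline{\mathbb F}_p$,*
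$$S_0(m)=S_1(m)=0,\qquad S_2(m)=\frac{Q_p(t)^2}{72t^2}.$$

Proof. By [S1, Theorem 3.1 and the proof of Theorem 4.1] we have, in $\mathbb F_p[t]$,
$$\sum_{k=0}^{p-1}\binom{2k}k\binom{3k}k\binom{6k}{3k}\Big(\frac{1-t^2}{1728}\Big)^k=P_{[p/6]}(t)^2.$$
The operator $\frac{t^2-1}{2t}\frac d{dt}$ multiplies the $k$th term by $k$. Apply it once and twice, and evaluate at a zero of $P_{[p/6]}$. This gives $S_1(m)=0$ and $S_2(m)=2\big(\frac{t^2-1}{2t}P'_{[p/6]}(t)\big)^2$, as required. ∎

**Theorem 5.1.** *Let $m_1,\dots,m_r$ be distinct members of the list*
$$54000,\ \ 66^3,\ \ -15^3,\ \ 20^3,\ \ -32^3,\ \ -96^3,\ \ -960^3,\ \ -5280^3,\ \ -640320^3.$$
*Let $K_1,\dots,K_r$ be the corresponding fields $\mathbb Q(\sqrt{-d})$, where $d=3,1,7,2,11,19,43,67,163$ respectively. Let $f\in\mathbb Z[X_1,\dots,X_r]$ be nonconstant. Then the number of $p\le x$ which are inert in every $K_i$ and satisfy*
$$f\big(S_2(m_1),\dots,S_2(m_r)\big)\equiv0\pmod p$$
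*is $O(\ell_x(f)\,x^{1-2^{-r}})$.*

Proof. Take $K=K_1\cdots K_r$. It has degree $2^r$, and $\mathcal P$ is the set of primes inert in every $K_i$. Put $t_i=\sqrt{1-1728/m_i}$. The curve $E_{t_i}$ has $j$-invariant $m_i$, so it has complex multiplication by an order of $K_i$.

Its nonholomorphic eigenline is generated by a CM class $e_i=\eta+\lambda_i\omega$ with $\lambda_i\in\overline{\mathbb Q}$, and we take $e_i^*=\omega$. The type of $e_i$ is $-\frac12$ times the quadratic character of $K_i$. These types are linearly independent.

For large $p\in\mathcal P$ we have $\mathrm{Fr}\,\eta=\mathrm{Fr}\,e_i=\gamma(e_i)\omega$ modulo $p$. By Lemma 3.2, $P_{[p/6]}(t_i)=0$ and $\gamma(e_i)=\pm Q_p(t_i)$. By Lemma 5.1,
$$S_2(m_i)=\frac{m_i}{72(m_i-1728)}\,\gamma(e_i)^2\quad\text{in }\overline{\mathbb F}_p.$$
The result now follows from Theorem 4.1. ∎

## 6. Some conjectures

We have not proved the following two statements.

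**Conjecture 6.1.** *Let $b_{a_1},\dots,b_{a_r}$ be linearly independent and $0\ne f\in\mathbb Z[X_1,\dots,X_r]$. Then the set of all primes $p$ dividing $f([a_1p/N]!,\dots,[a_rp/N]!)$ has density zero.*

**Conjecture 6.2.** *Let $t\in\mathbb Q\setminus\{\pm1\}$ be such that $E_t$ has no complex multiplication, and let $0\ne f\in\mathbb Z[X,Y]$. Then the set of primes $p$ with $f(P_{[p/6]}(t),P'_{[p/6]}(t))\equiv0\pmod p$ has density zero.*

Theorem 4.2 settles Conjecture 6.1 in the classes $\pm1$ modulo $N$. In the other classes we know no isogeny as short as that of Lemma 4.2. For Conjecture 6.2, Theorem 2.1 applied to the Frobenius endomorphism gives only $O(x)$.
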